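\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,lmodern,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jj}{\mathrm j}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bU}{\bar U}

\title[Excited states of Hamiltonian elliptic systems]{Excited States of Hamiltonian Elliptic Systems:\\ existence, uniqueness and bilinear mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial decaying solutions of $-\Delta u+\lambda u=g(v)$, $-\Delta v+\lambda v=f(u)$ in $\R^N$, $N\ge2$. The nonlinearities are odd and increasing, have superquadratic primitives, and behave at infinity like powers below the Sobolev critical hyperbola. We prove that for every $k\ge0$ there is a solution with exactly $k$ nodes in each component, and that for all but finitely many $k$ it is unique up to sign and radially nondegenerate. The uniqueness conjectured by Berestycki and Lions therefore holds throughout this class, up to finitely many values of $k$. Exceptional values do occur, and the result appears to be new even for a single equation with two focusing powers. For pure powers near the diagonal we classify all radial solutions, in a range which contains the cubic case for $N=2,3$ and the whole subcritical diagonal for $N\ge4$. Finally, we show that the bilinear mass $\int uv$ of the $k$-th state is asymptotic to an explicit multiple of $k^N$, and we obtain solutions with any prescribed bilinear mass and any number of nodes for nonhomogeneous mass-supercritical systems.
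\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. This paper concerns the radial solutions, with any number of sign changes, of the Hamiltonian system
\begin{equation}\label{system}
\begin{cases}
-\Delta u+\lambda u=g(v)&\text{in }\R^N,\\
-\Delta v+\lambda v=f(u)&\text{in }\R^N,\\
B(u,v):=\displaystyle\int_{\R^N}uv=a\,,
\end{cases}
\end{equation}
with frequency $\lambda>0$ and bilinear mass $a>0$, and of its unit-frequency version
\begin{equation}\label{system1}
-\Delta u+u=g(v)\,,\qquad-\Delta v+v=f(u)\qquad\text{in }\R^N.
\end{equation}
A \emph{bound state} is a nonzero radial classical solution which tends to zero at infinity. It is \emph{nondegenerate} if the linearised system
\begin{equation}\label{lin}
-\Delta\phi+\phi=g'(v)\psi\,,\qquad-\Delta\psi+\psi=f'(u)\phi
\end{equation}
has no nonzero radial solution tending to zero at infinity. Our aim is to count the bound states.

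When $f=g$ is increasing, the two components coincide and solve
\begin{equation}\label{scalar}
-\Delta u+u=f(u)\qquad\text{in }\R^N.
\end{equation}
Berestycki and Lions \cite{BL} constructed infinitely many bound states of \eqref{scalar}. They conjectured that, at least for some classes of $f$, there is exactly one for each number of nodes. Existence with a prescribed number of nodes is due to Jones and K\"upper \cite{JK} and to McLeod, Troy and Weissler \cite{MTW}. For a subcritical power, Kwong \cite{Kwong} proved uniqueness of the positive state. The first uniqueness results for sign-changing states include \cite{CGY,AWY} and the computer-assisted proof \cite{CLS} for the first twenty states of the cubic equation in $\R^3$. Tang \cite{Tang} then proved the conjecture for subcritical powers in dimension $N\ge3$. Later work treats the logarithmic equation \cite{LSZ}, a mixed-power equation \cite{CW}, and a second power whose coefficient is small in terms of the number of nodes \cite{GJL}. These results depend on the particular form of $f$, and uniqueness does fail for simple nonlinearities: D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions in $\R^3$ for a sum of two subcritical powers. Multiplicity results for sign-changing states are given in \cite{CGH}.

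For systems, the model case is
\begin{equation}\label{powers}
f(s)=|s|^{q-2}s\,,\qquad g(s)=|s|^{p-2}s\,,
\end{equation}
with exponents below the Sobolev critical hyperbola:
\begin{equation}\label{range}
N\ge2\,,\qquad p,q>2\,,\qquad\sigma:=\frac1p+\frac1q>\frac{N-2}N\,.
\end{equation}
Variational methods give ground states, infinitely many radial solutions, and least-energy nodal solutions on bounded domains \cite{BdF,BMR,BMRT,BMT}. Recently Cassani and Romani \cite{CR} proved that, for \eqref{powers}--\eqref{range}, the positive solution of \eqref{system1} is unique up to translation and nondegenerate. They introduced the normalisation in \eqref{system} and classified the positive normalised solutions by scaling, according to whether
\begin{equation}\label{gamma}
\gamma:=\frac{\sigma}{1-\sigma}-\frac N2
\end{equation}
vanishes or not. Their uniqueness proof uses both the monotonicity of the profile and the homogeneity of $f$ and $g$. For $p\ne q$, we know of no uniqueness result for sign-changing bound states, nor of a construction with a prescribed number of nodes. The scalar methods do not carry over: the shooting problem has two parameters, the radial energy need not be monotone, and $u$ and $v$ need not vanish at the same radii.

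\medskip
We make the following assumptions, where $F(s)=\int_0^sf$ and $G(s)=\int_0^sg$.
\begin{enumerate}[label=(H\arabic*)]
\item $f,g\in C^1(\R)$ are odd, $f',g'>0$ on $(0,\infty)$, and $f'(s)+g'(s)\le C|s|^\eta$ for $|s|\le1$, with some $\eta\in(0,1]$.
\item $f'(s)/s^{q-2}$ and $g'(s)/s^{p-2}$ have finite positive limits as $s\to+\infty$, with $p,q$ as in \eqref{range}.
\item $sf(s)>2F(s)$ and $sg(s)>2G(s)$ for $s\ne0$.
\end{enumerate}
They hold for all sums of superlinear odd powers with positive coefficients whose leading exponents satisfy \eqref{range}. No monotonicity of $f(s)/s$ or of $sf'(s)/f(s)$ is required.

\begin{theorem}[Nodal structure and existence]\label{thmexistence}
Assume \textup{(H1)--(H3)}. Every bound state of \eqref{system1} satisfies $u(0)v(0)>0$, and its components have the same finite number of zeros in $(0,\infty)$, all simple. For every $k\ge0$, the set $\cS_k$ of bound states with $u(0)>0$ and $k$ zeros in each component is nonempty and compact in the uniform norm.
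\end{theorem}

Our main result is that $\cS_k$ is a single point, with finitely many exceptions.

\begin{theorem}[Uniqueness, nondegeneracy and mass law]\label{thmmain}
Assume \textup{(H1)--(H3)}. There exists $k_0$ such that, for every $k\ge k_0$, system \eqref{system1} has exactly one bound state $(u_k,v_k)$ with $k$ nodes and $u_k(0)>0$, and this state is nondegenerate. Moreover,
\begin{equation}\label{masslaw}
B(u_k,v_k)=(\mathfrak a+o(1))\,k^N\qquad\text{as }k\to\infty\,,
\end{equation}
with the constant $\mathfrak a>0$ given in \eqref{constant}.
\end{theorem}

The example in \cite{DPG} satisfies (H1)--(H3) with $f=g$, so one cannot take $k_0=0$ in general. For a single equation the monotonicity of $f$ is not needed, and we obtain uniqueness under hypotheses of the kind used in the existence theory \cite{JK,MTW}.

\begin{theorem}[The scalar equation]\label{thmscalar}
Let $N\ge2$ and let $f\in C^1(\R)$ be odd, with $|f'(s)|\le C|s|^\eta$ near zero for some $\eta>0$. Suppose that $f'(s)/s^{q-2}$ has a finite positive limit at $+\infty$ for some $2<q<2^*$, and that for some $s_0>0$
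\begin{equation}\label{hscalar}
2F(s)<s^2\ \text{ on }(0,s_0)\,,\qquad2F(s_0)=s_0^2\,,\qquad f(s)>s\ \text{ on }[s_0,\infty)\,.
\end{equation}
Then, for all sufficiently large $k$, equation \eqref{scalar} has exactly one bound state with $k$ nodes and $u(0)>0$. Its linearisation has no nonzero radial decaying solution.
\end{theorem}

The integer $k_0$ is locally uniform in the data. This gives a complete classification on an open set of exponents which does not depend on $k$.

\begin{theorem}[Complete classification near the diagonal]\label{thmdiagonal}
Let $2<m\le4$ and $m<2^*$. For the powers \eqref{powers}, with $(p,q)$ in a neighbourhood of $(m,m)$, Theorem~\ref{thmmain} holds with $k_0=0$. Thus the bound states of \eqref{system1} are exactly $\pm(u_k,v_k)$, $k\ge0$.
\end{theorem}

We do not prove that $k_0=0$ for all pure powers in \eqref{range}, and our argument gives no explicit value of $k_0$.

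\medskip
We turn to the constrained problem. For powers, the scaling argument of \cite{CR} now applies to the excited states.

\begin{corollary}[Normalised excited states]\label{cornormalised}
Assume \eqref{powers}--\eqref{range} and let $k\ge k_0$. Then $a_k:=B(u_k,v_k)>0$. If $\gamma\ne0$, then for every $a>0$ problem \eqref{system} has, up to sign, exactly one $k$-node bound state with $\lambda>0$, and $\lambda=(a/a_k)^{1/\gamma}$. If $\gamma=0$, such a state exists if and only if $a=a_k$; up to sign, there is then exactly one for each $\lambda>0$.
\end{corollary}

Without homogeneity the mass cannot be adjusted by scaling. The next result is a counterpart for \eqref{system}, with nodal information, of the scalar theorems of Jeanjean \cite{Jeanjean} and of Bartsch and de Valeriola \cite{BdV}.

\begin{theorem}[Prescribed mass and prescribed nodes]\label{thmnormalised}
Assume \textup{(H1)}, \textup{(H2)} and
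\[
q_-F(s)\le sf(s)\le q_+F(s)\,,\qquad p_-G(s)\le sg(s)\le p_+G(s)\qquad\text{for all }s\,,
\]
where $p_-,q_->2$ and
\[
\frac{N-2}N<\frac1{p_+}+\frac1{q_+}\le\frac1{p_-}+\frac1{q_-}<\frac N{N+2}\,.
\]
Then for every $a>0$ and every $k\ge0$, problem \eqref{system} has a $k$-node bound state with some $\lambda>0$.
\end{theorem}

The main step is nondegeneracy for large $k$. A bound state with many nodes consists of a Lane--Emden core, a long train of slowly modulated one-dimensional oscillations, and a chain of well separated homoclinic layers. We show that, outside the core, a kernel element is a slowly varying multiple of $(u',v')$. The multiplier solves an averaged system which can be integrated explicitly for arbitrary $f$ and $g$. One of its two solutions is excluded at the core, by subcriticality, and the other at the last layer. In particular, we need no monotonicity of the period function.

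Several tools have known origins. Invariant cones were used for Lane--Emden systems in \cite{Dalmasso}, and to describe bounded orbits of fourth-order equations in \cite{AT,vdB}. Conservation of the action is the classical adiabatic principle \cite{AKN}; Felmer and Mart\'inez \cite{FM} used it for highly oscillating radial solutions of scalar semiclassical problems. Blow-up arguments in weighted norms are standard in gluing constructions \cite{PR}. The only uniqueness result that we use is the following case of \cite[Theorems 1 and 2]{Tang}.
\begin{enumerate}[label=(T)]
\item \emph{For each $k\ge0$, the equation $-\Delta u+u=u^3$ in $\R^3$ has exactly one radial $H^1$ solution with $u(0)>0$ and $k$ zeros in $(0,\infty)$.}
\end{enumerate}

\paragraph{\textbf{Organisation of the paper.}}
Section~\ref{secprelim} contains the cone property and the estimates at small amplitude. Section~\ref{secauto} treats the one-dimensional limit systems. In Section~\ref{secshape} we describe bound states with many nodes and prove the mass law, and in Section~\ref{secnondeg} we prove their nondegeneracy. Theorems~\ref{thmexistence}--\ref{thmdiagonal} follow by continuation in Section~\ref{seccont}. The normalised problem is treated in Section~\ref{secnormalised}.

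\medskip
\paragraph{\textbf{Notation.}}
We write $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$, and $U=(u,v)$, $\Phi=(\phi,\psi)$. The \emph{jet} of a pair $Y=(y,z)$ is $\jj Y=(Y,Y')\in\R^4$. The dot and $|\cdot|$ are Euclidean, whereas $\langle(y,z),(\tilde y,\tilde z)\rangle=y\tilde z+z\tilde y$ is the crossed product. Positive constants $c,C$ may differ at each occurrence, and $s\asymp t$ means $ct\le s\le Ct$. We pass to subsequences without relabelling, and often omit the index $n$.

\section{Preliminaries}\label{secprelim}

\subsection{Scaling and compact families}\label{secfamilies}
Bound states solve
\begin{equation}\label{radial}
u''+\frac{N-1}ru'=u-g(v)\,,\qquad v''+\frac{N-1}rv'=v-f(u)\,,\qquad U'(0)=0\,.
\end{equation}
In this system we allow $N\ge2$ to be real. The energy satisfies
\begin{equation}\label{energy}
E:=u'v'-uv+F(u)+G(v)\,,\qquad E'=-\frac{2(N-1)}r\,u'v'.
\end{equation}
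Set
\[
\kappa=\frac2{1-\sigma}\,,\qquad\alpha=\frac\kappa q\,,\qquad\beta=\frac\kappa p\,,\qquad\tau=\frac{N-1}{\kappa-1}\,,\qquad\theta=\frac{1+\tau}2\,.
\]
Then $\alpha+\beta+2=\kappa$. Subcriticality means $\kappa>N$, so that $0<\tau<\theta<1$. We fix $\varepsilon>0$ with
\begin{equation}\label{epsilon}
\kappa\varepsilon<\tau\,,\qquad\tau+\varepsilon<\theta\,.
\end{equation}
For $h>0$, the transformation $U^h=(h^\alpha u(h\,\cdot),h^\beta v(h\,\cdot))$ multiplies the frequency by $h^2$ and the energy by $h^\kappa$. It replaces $f,g$ by
\[
f_h(s)=h^{\beta+2}f(h^{-\alpha}s)\,,\qquad g_h(s)=h^{\alpha+2}g(h^{-\beta}s)\,.
\]
By (H2), these converge in $C^1_{\rm loc}(\R)$, as $h\to0$, to positive multiples $f_0,g_0$ of the powers \eqref{powers}. We denote their primitives by $F_h,G_h$. To \emph{rescale at $r$ by $h$} is to pass to $U^h(r/h+\cdot)$. The resulting limit systems are
\begin{equation}\label{auto}
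u''=\mu u-g_\mu(v)\,,\qquad v''=\mu v-f_\mu(u)\qquad\text{on }\R\,,\qquad\mu\in\{0,1\}\,,
\end{equation}
with conserved energy $e=u'v'-\mu uv+F_\mu(u)+G_\mu(v)$.

A \emph{compact family} is a family of data $(N,p,q,f,g)$ satisfying (H1)--(H3) and indexed by a compact metric space, with the following properties: $N,p,q$ are continuous in the index, the constants in (H1) are uniform, and $f_h,g_h\in C^1_{\rm loc}(\R)$ are jointly continuous in the index and in $h\in[0,1]$. Until Section~\ref{seccont}, all constants are uniform on a compact family, and a sequence of bound states may belong to a convergent sequence of data.

Any datum can be joined to the \emph{cubic datum} $N=3$, $f(s)=g(s)=s^3$, by a path which is a compact family. First interpolate linearly between $(f,g)$ and \eqref{powers}; then move $(N,p,q)$ in the path-connected set \eqref{range}. The family $(f_h,g_h)$, $0\le h\le h_0$, is compact as well. For the uniformity in (H1), take $\eta\le\min\{p,q\}-2$ and use $f'(s)\le C(|s|^\eta+|s|^{q-2})$ and the analogous bound for $g$.

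\subsection{A cone property}
Solutions, differences of solutions, and solutions of the linearised systems all satisfy equations of the form
\[
(\varrho y')'=\varrho(\mu y-c_1z)\,,\qquad(\varrho z')'=\varrho(\mu z-c_2y)\,,
\]
where $\varrho=r^{N-1}$ or $\varrho=1$, and the functions $c_1,c_2$ are nonnegative. In the variables $(y,\varrho y',-z,-\varrho z')$ all coefficients are nonnegative. Hence the first of the cones of jets
\[
\cC_+=\{y,y'\ge0\ge z,z'\}\,,\qquad\cC_-=\{y,z'\ge0\ge z,y'\}
\]
is forward invariant. By Picard iteration, this includes regular solutions starting at $r=0$. In the same way, $\cC_-$ is backward invariant. A jet lies outside $\pm\cC_+$ and $\pm\cC_-$ exactly when
\begin{equation}\label{cone}
yz>0\qquad\text{or}\qquad y'z'>0\,.
\end{equation}

\begin{lemma}\label{lemcone}
A nonzero pair $Y=(y,z)$ satisfies \eqref{cone} at every point in each of the following cases:
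\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ is a bound state;
\item $Y$ is the difference of two bounded solutions of \eqref{auto};
\item $Y$ grows at most linearly and solves the linearisation of \eqref{auto} at a nonzero bounded solution, which is assumed periodic if $\mu=0$.
\end{enumerate}
In \textup{(c)}, the growth bound at $+\infty$ suffices to exclude $\pm\cC_+$.
\end{lemma}

\begin{proof}
(a) If the jet lies in $\cC_+$ somewhere, then $y$ and $-z$ are nonnegative and nondecreasing from there on. They tend to zero, so $Y\equiv0$. If the jet lies in $\cC_-$ at $r_1>0$, then on $[0,r_1]$ the function $\varrho(y-z)'$ is nonpositive, vanishes at zero, and has derivative at least $\varrho(y-z)\ge0$. Again $Y\equiv0$.

(b), (c) By reflection, it suffices to consider $\cC_+$. Then $y$ and $-z$ are nonnegative, nondecreasing and convex on a half-line, and $y'',z''$ are integrable there by the growth bound. For $\mu=1$ this forces $Y\equiv0$. For $\mu=0$ it says that $c_1z$ and $c_2y$ are integrable. This also forces $Y\equiv0$: in (b) because $f_0,g_0$ are strictly increasing, and in (c) because $c_1,c_2$ are periodic and not identically zero.
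\end{proof}

\subsection{Small amplitudes and the number of nodes}

\begin{lemma}\label{lemneck}
Let $Y$ have bounded jet and solve $Y''=Y+MY+H$ on the interval $J$ with endpoints $s_-<s_+\le\infty$, where the matrix $M$ satisfies $\|M\|_{L^1(J)}\le1$. Put
\[
Y_0=\tfrac12(Y-Y')(s_-)\,e^{s_--r}+\tfrac12(Y+Y')(s_+)\,e^{r-s_+},\qquad w=c_-e^{-r}+c_+e^r,
\]
with $c_\pm>0$, omitting both second terms if $s_+=\infty$. Then
\[
\|\jj(Y-Y_0)/w\|_{L^\infty}\le2\|M\|_{L^1}\|Y_0/w\|_{L^\infty}+2\|H/w\|_{L^1}\,.
\]
\end{lemma}

\begin{proof}
Integrating the equations for $Y\pm Y'$ gives $Y=Y_0-\frac12\int_Je^{-|r-t|}(MY+H)\dd t$. Since $e^{-|r-t|}w(t)\le w(r)$, the linear part of the right-hand side has norm at most $\frac12\|M\|_{L^1}$, both in $L^\infty$ and in the weighted norm. This bounds $Y-Y_0$. Differentiating the formula gives the same bound for its derivative.
\end{proof}

Let $\delta\in(0,1)$ be so small that $f',g'\le\frac12$ on $[-\delta,\delta]$. By Kato's inequality, a bound state satisfies $\Delta(|u|+|v|)\ge\frac12(|u|+|v|)$ wherever $|\jj U|\le\delta$. In particular $|\jj U|>\delta$ somewhere, and we can define the \emph{outer radius}
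\[
R=\max\{r:|\jj U(r)|\ge\delta\}\,.
\]
Suppose that $|\jj U|\le\delta$ on an interval $J$ with endpoints $r_0\le s_-<s_+\le\infty$, where $r_0\ge2N$. Comparison with $e^{\pm r/2}$ and the equations give
\begin{equation}\label{decay}
|\jj U(r)|\le C\delta\big(e^{(s_--r)/2}+e^{(r-s_+)/2}\big)\qquad\text{on }J\,.
\end{equation}
Write $\widehat Y=r^{(N-1)/2}Y$. If $\Phi$ is a radial solution of \eqref{lin}, then each of $\widehat U$, $\widehat{U'}$ and $\widehat\Phi$ solves on $J$ an equation $Y''=Y+MY$ with $|M|\le C(r^{-2}+|U|^\eta)$. We fix $\delta$ small and $r_0$ large, so that $\|M\|_{L^1(J)}\le1/10$ by \eqref{decay}. For $s\ge\max\{R,r_0\}$, Lemma~\ref{lemneck} then gives
\begin{equation}\label{tail}
\big|\jj\widehat U(r)-\jj(Ae^{s-r})\big|\le\tfrac15|A|e^{s-r}\quad\text{for }r\ge s\,,\qquad A=\tfrac12(\widehat U-\widehat U')(s)\ne0\,.
\end{equation}
The same estimate holds for any nonzero decaying $\Phi$.

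\begin{lemma}[Nodes]\label{lemnodes}
A bound state satisfies $u(0)v(0)>0$. The set $\{uv\le0\}$ has finitely many connected components, and each contains exactly one zero of $u$ and one of $v$, both simple. If bound states $U_n$ converge uniformly to a bound state $U$, then $U_n$ and $U$ have the same number of nodes for large $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemcone}, $u(0)v(0)>0$, and near each component of $\{uv\le0\}$ the functions $u,v$ have nonzero derivatives of the same sign. As $U\to0$ at infinity, the component is compact. Both functions therefore change sign exactly once across it. By \eqref{tail}, a component of $U$ for which the corresponding entry of $A$ exceeds $|A|/5$ in modulus has no zero in $[s,\infty)$. At least one entry does so, which proves finiteness.

Uniform convergence implies uniform convergence of the jets, by \eqref{radial}. For a fixed large $s$, the same component of $U_n$ has no zero in $[s,\infty)$ when $n$ is large, again by \eqref{tail}. On $[0,s]$, simple interior zeros are stable.
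\end{proof}

\section{The one-dimensional systems}\label{secauto}

We use (H3) only through the following consequence:
\begin{equation}\label{negative}
s,t>0\,,\quad f(s)\le t\,,\quad g(t)\le s\qquad\Longrightarrow\qquad F(s)+G(t)-st<0\,.
\end{equation}
In particular, the nonzero equilibria of \eqref{auto} have negative energy. For $\mu=0$ there are none.

\begin{lemma}[Bounded orbits]\label{lemorbits}
Let $\bU=(\bar u,\bar v)\not\equiv0$ be a bounded solution of \eqref{auto} with energy $e\ge0$. Then $\bU'$ vanishes somewhere, and $\bar u'\bar v'>0$ except at isolated points.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e>0$, then $\bU$ is determined by $e$ up to translation. The components have the same zeros, which are simple and spaced by a distance $T(e)$. Moreover $\bar u\bar v\ge0$ and $\bU(\cdot+T(e))=-\bU$.
\item If $e=0$, then $\mu=1$ and $e^{|x|}\jj\bU(x)\to(A^\pm,\mp A^\pm)$ as $x\to\pm\infty$. Each of the vectors $A^\pm$ has two nonzero entries of equal sign.
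\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemcone}(b) to $\bU$ and $\pm\bU(2x_0-\cdot)$. It shows that $\bU$ is odd about every zero of $\bar u$ or $\bar v$, and even about every zero of $\bar u'$ or $\bar v'$.

Suppose first that $\bU$ has a zero. There $e=\bar u'\bar v'>0$, by \eqref{cone}. If $\bU$ had no critical point, it would converge to a nonzero equilibrium of energy $e$, which is impossible. The two symmetries now give the shape in (i), with $T(e)/2$ the distance from a zero to the nearest critical point. Translate two such solutions so that they vanish at zero with positive derivatives. If they differ, \eqref{cone} shows that both derivatives are larger for one of them, so their energies differ.

Suppose next that $\bU$ has no zero. If $\bar u\bar v<0$, then both components are strictly monotone by \eqref{cone}. Their limits at $\pm\infty$ are equilibria with $uv\le0$, hence both zero, which is absurd. We may thus assume $\bar u,\bar v>0$. If there are two critical points, $\bU$ is periodic. At a minimum of $\bar u$ we then have $\bU'=0$ and $\bar u'',\bar v''\ge0$; for nonconstant $\bU$ this follows from Lemma~\ref{lemcone}(c) applied to $\bU'$. This is impossible for $\mu=0$, and gives $e<0$ for $\mu=1$ by \eqref{negative}. Hence there is at most one critical point, and $\bU$ tends at both ends to equilibria of energy $e\ge0$, that is, to zero. Thus $e=0$, there is exactly one critical point, and evaluating $e$ there shows that $\mu=1$. The argument for \eqref{tail}, with $N=1$, gives $|\bU|\le Ce^{-|x|}$. The formulas $\bar u=\frac12e^{-|\cdot|}*g(\bar v)$ and $\bar v=\frac12e^{-|\cdot|}*f(\bar u)$, together with (H1), then yield (ii).
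\end{proof}

For a solution $\Psi$ of the linearisation of \eqref{auto} at $\bU$, the \emph{flux} $\langle\bU',\Psi'\rangle-\langle\bU'',\Psi\rangle$ is constant. It is the first variation of the energy in the direction $\Psi$.

\begin{lemma}[Rigidity]\label{lemrigid}
Let $\bU$ be as in Lemma~\ref{lemorbits}. A solution $\Psi$ of the linearised system with at most linear growth and zero flux is a multiple of $\bU'$.
\end{lemma}

\begin{proof}
Let $\bU'(x_0)=0$. Then $\bar u''\bar v''>0$ at $x_0$, by Lemma~\ref{lemcone}(c). Choose $c$ so that $(y,z)=\Psi-c\bU'$ satisfies $y'(x_0)=0$. If this pair were nonzero, \eqref{cone} would give $yz>0$ at $x_0$. Its flux $-(\bar u''z+\bar v''y)(x_0)$, which equals that of $\Psi$, would not vanish.
\end{proof}

\begin{lemma}[Period and action]\label{lemaction}
For every $e>0$, system \eqref{auto} has a bounded solution $\bU_e$ of energy $e$ with $\bU_e(0)=0$ and $\bar u_e'(0)>0$. Both $\bU_e$ and $T=T(e)$ are $C^1$ in $e$. The derivative $\partial_e\bU_e$ has flux one, and
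\begin{equation}\label{shear}
\partial_e\bU_e(x+T)=-\partial_e\bU_e(x)-T'(e)\,\bU_e'(x+T)\,.
\end{equation}
The action $I(e)=2\int_0^T\bar u_e'\bar v_e'\dd x>0$ satisfies $I'=T$. If $\mu=0$, then $T$ and $I$ are multiples of $e^{-1/\kappa}$ and $e^{1-1/\kappa}$. If $\mu=1$, then $e^{1/\kappa}T(e)$ has a finite positive limit as $e\to\infty$.
\end{lemma}

\begin{proof}
For the solution with jet $(0,0,s,t)$ at zero, consider the map $(s,t,L)\mapsto(U'(L),st)$. We claim that its differential is injective at a solution $\bU_e$, with $L=T/2$. A kernel element $(\dot s,\dot t,\dot L)$ gives an odd solution $\Psi$ of the linearised system, with zero flux, such that $\Psi+\dot L\bU_e'$ is even about $L$. Then $\Psi(\cdot+T)=-\Psi+2\dot L\bU_e'$, so $\Psi$ grows at most linearly. Lemma~\ref{lemrigid} and $\Psi(0)=0$ give $\Psi=0$, and then $\dot L=0$. By the implicit function theorem, $\bU_e$ persists under small changes of $e$ and of the data, and is $C^1$ in $e$.

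Let $\mu=1$. The solutions $\bU_e$, rescaled by $\min\{1,e^{-1/\kappa}\}$, have uniformly bounded jets. Otherwise, rescaling so that the jet has maximal norm one would produce a nonzero bounded solution with $\mu=0$ and zero energy, against Lemma~\ref{lemorbits}. Existence of $\bU_e$ is therefore both an open and a closed property of $e>0$ and the data. It is elementary for the cubic datum, so it always holds. Letting $e\to\infty$ gives a solution for $\mu=0$ and the limit of $e^{1/\kappa}T(e)$. Scaling gives the other solutions for $\mu=0$, and the two power laws.

Differentiating $\bU_e(x+T)=-\bU_e(x)$ gives \eqref{shear}. Finally,
\[
I-eT=\int_0^T\big(\bar u_e'\bar v_e'+\mu\bar u_e\bar v_e-F_\mu(\bar u_e)-G_\mu(\bar v_e)\big)\dd x\,.
\]
By \eqref{auto} and \eqref{shear}, the derivative of the right-hand side is $eT'+\langle\bU_e',\partial_e\bU_e\rangle\big|_0^T=-eT'$. Hence $I'=T$.
\end{proof}

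\section{The unit-frequency problem: bound states with many nodes}\label{secshape}

\subsection{The local length}
For a bound state $U$, let $\ell(r)$ be the largest $\ell\in(0,1]$ such that
\begin{equation}\label{length}
\big|\big(\ell^\alpha u,\ell^\beta v,\ell^{\alpha+1}u',\ell^{\beta+1}v'\big)(r)\big|\le1\,.
\end{equation}
This function is continuous, equality holds in \eqref{length} when $\ell(r)<1$, and $|E|+|u'v'|\le C\ell^{-\kappa}$. We set $\ell_0=\ell(0)$.

\begin{lemma}\label{lemhigh}
There are constants $C_0,M_0>1$ with the following property. Wherever $M_0\ell(r)\le\min\{1,r\}$, one has $E\asymp\ell^{-\kappa}$, and the function
\[
L=\Big(E+\frac\tau r(\alpha uv'+\beta u'v)\Big)^{-1/\kappa}
\]
satisfies $C_0^{-1}\ell\le L\le C_0\ell$ and $|rL'/L-\tau|\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that the lower bound for $E$ fails for every choice of constants. Then there are bound states and points $r_n$ with $\ell(r_n)/\min\{1,r_n\}\to0$ and $\limsup\ell(r_n)^\kappa E(r_n)\le0$. Rescale at $r_n$ by $\ell(r_n)$. The limit is a nonzero solution of \eqref{auto} with $\mu=0$, on its maximal interval, and it satisfies $u'v'\le-F_0(u)-G_0(v)$. By \eqref{cone}, $uv$ and $u'v'$ are never both negative, so $uv\ge0$ throughout. Take a point where $U\ne0$. Changing the signs of $U$ and $x$ if necessary, we have $u,v\ge0$ and $u'<0<v'$ there. As long as $u,v\ge0$, both are concave. So the solution continues, $u'$ stays below a negative constant, and hence $v'\ge0$. Therefore $u$ becomes negative while $v>0$, a contradiction.

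Put $b=\alpha uv'+\beta u'v=O(\ell^{1-\kappa})$. Since $N-1=\tau(\kappa-1)$, differentiation gives
\[
r\Big(E+\frac{\tau b}r\Big)'=-\tau\big(\kappa u'v'+\alpha uf(u)+\beta vg(v)\big)+\tau(\kappa-2)uv-\frac{N\tau b}r\,.
\]
By (H2), the right-hand side is $-\kappa\tau E+o(\ell^{-\kappa})$ as $M_0\to\infty$. The assertions on $L$ follow.
\end{proof}

We record three consequences:
\begin{align}
\ell(s)&\ge c_\Lambda\,\ell(r)&&\text{if }\Lambda\ge1\,,\ r\ge\Lambda\ell(r)\text{ and }r/\Lambda\le s\le\Lambda r\,,\label{l1}\\
\ell(s)&\ge c\min\{\ell(r),r\}&&\text{if }s\ge r>0\,,\label{l2}\\
\ell(s)&\ge c\,\ell_0&&\text{for all }s\ge0\,.\label{l3}
\end{align}
On the interval in \eqref{l1}, Lemma~\ref{lemhigh} gives $\ell(s)^{-\kappa}\le C(\ell(r)^{-\kappa}+|E(s)|)$, and it remains to apply Gronwall's inequality to \eqref{energy}. For \eqref{l2}, note that $L$ increases on any subinterval of $[r,\infty)$ on which $\ell\le\min\{\ell(r),r\}/M_0$. Local existence for $U^{\ell_0}$ gives \eqref{l3} on $[0,c\ell_0]$, and \eqref{l2} extends it to all $s$.

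By \eqref{l1}, a sequence of points with $r_n/\ell(r_n)\to\infty$ has a \emph{local limit} in $C^2_{\rm loc}(\R)$. If $\ell(r_n)\to0$, we rescale at $r_n$ by $\ell(r_n)$ and obtain a bounded solution of \eqref{auto} with $\mu=0$ and $e>0$. If $\ell(r_n)\ge c$, we only translate, and obtain a bounded solution with $\mu=1$.

We also use an elementary \emph{averaging principle}. Let $X_n\to X$ be equi-Lipschitz functions on an interval, let $S_n\to\infty$, and let $\cT>0$ and $H$ be continuous. If
\[
S_n\big[X_n(\rho_n+\cT(\rho)/S_n)-X_n(\rho_n)\big]\to H(\rho)\qquad\text{whenever }\rho_n\to\rho\,,
\]
then $X'=H/\cT$. To see this, sum the increments along the partition $\rho_{i+1}=\rho_i+\cT(\rho_i)/S_n$.

\subsection{The outer profile}
In this subsection $T$ and $I$ refer to $\mu=1$.

\begin{proposition}\label{propouter}
Consider a sequence of bound states with $R\to\infty$. Then $I(0^+)>0$, and $E(R\rho)\to\cE(\rho)$ locally uniformly on $(0,1]$, where $\cE(1)=0$ and
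\begin{equation}\label{adiabatic}
\rho^{N-1}I(\cE(\rho))=I(0^+)\qquad\text{for }0<\rho<1\,.
\end{equation}
In particular $\cE>0$ on $(0,1)$ and $\cE(0^+)=\infty$. For large $n$,
\begin{equation}\label{outer}
1+\int_r^R|\jj U|^2\dd s\le CR\,E(r)\le CR\,|\jj U(r)|^2\qquad\text{on }[R/2,R]\,,
\end{equation}
and the components of $\{|\jj U|<\delta\}$ which meet $[3R/4,R]$ have length $O(\log R)$.
\end{proposition}

\begin{proof}
As $\ell(R)=1$, estimate \eqref{l1} bounds the jets on $[\rho R,\infty)$ for each $\rho>0$. So $E(R\,\cdot)$ is locally equi-Lipschitz on $(0,1]$; let $\cE$ be a limit. By \eqref{decay},
\begin{equation}\label{Eint}
E(r)=2(N-1)\int_r^\infty\frac{u'v'}s\dd s\,,\qquad|E|\le\frac CR\ \text{ on }[R,\infty)\,.
\end{equation}

Let $b_1=R$, and let $b_{i+1}$ be the largest point of $[0,b_i-1]$ with $|\jj U|\ge\delta$, as long as there is one. For $r\le R$ put $\nu(r)=\#\{i:b_i\ge r\}\ge1$. Every point of $[r,R]$ with $|\jj U|\ge\delta$ is within distance one of some $b_i\ge r$. Hence \eqref{decay} gives
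\[
\int_r^\infty|\jj U|\dd s\le C\nu(r)\qquad\text{on }[R/2,R]\,.
\]
Let $r_*\ge R/2$ be minimal such that $E\ge-R^{-1/2}$ on $[r_*,\infty)$. Local limits at points beyond $r_*$ have nonnegative energy. By Lemma~\ref{lemorbits}, we have $u'v'\ge-o(1)$ on $[r_*,\infty)$, and $\int_{b_i}^{b_i+1}(u'v')_+\ge c$ whenever $b_i\ge r_*$. The first bound and $|u'v'|\le|\jj U|^2$ give $(u'v')_-\le o(1)|\jj U|$. Thus \eqref{Eint} yields
\begin{equation}\label{count}
R\,E(r)\ge c\,\nu(r)\qquad\text{on }[r_*,R]\,.
\end{equation}
Consequently $r_*=R/2$, and \eqref{outer} follows.

Let $b_i\ge2R/3$, and put $b=\max\{b_{i+1},R/2\}$, or $b=R/2$ if $b_{i+1}$ is undefined. At the midpoint of $[b,b_i]$, estimates \eqref{count} and \eqref{decay} give $ci/R\le Ce^{-(b_i-b)/2}$. Hence $b=b_{i+1}$ and
\[
b_i-b_{i+1}\le C+2\log(R/i)\,.
\]
This proves the last assertion. Summing over $i\le tR$, for a small fixed $t>0$, we also find $\nu\ge tR$ on $[R/2,(1-Ct\log(1/t))R]$. By \eqref{count}, $\cE>0$ on $[1/2,1)$.

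Where $\cE(\rho)>0$, the local limits are translates of $\bU_{\cE(\rho)}$. The averaging principle, applied to \eqref{energy}, gives
\begin{equation}\label{avenergy}
\rho\,\cE'=-(N-1)\,I(\cE)/T(\cE)\,.
\end{equation}
So $\cE$ is decreasing and positive on all of $(0,1)$. Since $I'=T$, the function $\rho^{N-1}I(\cE)$ is a positive constant. Letting $\rho\to1$ gives \eqref{adiabatic}, which determines $\cE$ because $I$ is increasing.
\end{proof}

\subsection{Compactness and the mass law}
Let $X$ be the Banach space of continuous pairs on $[0,\infty)$ with $e^{r/4}U(r)\to0$, normed by $\sup e^{r/4}|U|$.

\begin{proposition}\label{propdichotomy}
Along a subsequence, any sequence of bound states satisfies one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It converges in $X$ to a bound state.
\item $\ell_0\to0$, $R\to\infty$, and $U^{\ell_0}$ converges in $C^1_{\rm loc}([0,\infty))$ to a nonzero regular solution $U_*$ of
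\begin{equation}\label{LE}
-\Delta u_*=g_0(v_*)\,,\qquad-\Delta v_*=f_0(u_*)\,.
\end{equation}
Moreover,
\begin{equation}\label{growth}
c\,(s/r)^{\tau-\varepsilon}\le\ell(s)/\ell(r)\le C\,(s/r)^{\tau+\varepsilon}\qquad\text{for }\ell_0\le r\le s\le R\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
If $\ell_0\ge c$, then the jets are uniformly bounded by \eqref{l3}. Since $\cE(0^+)=\infty$, Proposition~\ref{propouter} shows that $R$ is bounded. Now \eqref{decay} and $|\jj U(R)|=\delta$ give (a).

Let $\ell_0\to0$. By \eqref{l3}, $U^{\ell_0}$ converges to a solution $U_*$ of \eqref{LE} with $|U_*(0)|=1$. Define $\ell_*(x)\in(0,\infty)$ by equality in \eqref{length} for $U_*$. Then $\ell(\ell_0x)/\ell_0\to\ell_*(x)$ locally uniformly. The Poho\v zaev function
\[
P_*=x^N\big(u_*'v_*'+F_0(u_*)+G_0(v_*)\big)+\frac{N-2}{\kappa-2}\,x^{N-1}(\alpha u_*v_*'+\beta u_*'v_*)
\]
satisfies $P_*(0)=0$ and $P_*'=\frac{2(\kappa-N)}{\kappa-2}x^{N-1}(F_0(u_*)+G_0(v_*))$. For $x\ge1$ we therefore have
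\[
c\le P_*\le Cx^{N-\kappa}\big[(x/\ell_*)^\kappa+(x/\ell_*)^{\kappa-1}\big]\,,
\]
and so $x/\ell_*(x)\to\infty$.

Fix $x_1\ge1$ with $x_1>C_0^2M_0\ell_*(x_1)$. Let $r_1=x_1\ell_0$, and let $r_2<R$ be the first point after $r_1$ where $\ell=1/M_0$. Since $L/r$ decreases as long as Lemma~\ref{lemhigh} applies, the inequality $M_0\ell(r)<r$ persists on $[r_1,r_2]$. Integrating the bound for $L'/L$ gives \eqref{growth} on this interval. In particular $r_2\ge c\,\ell_0^{1-1/(\tau+\varepsilon)}\to\infty$. By \eqref{l2}, $\ell\ge c$ on $[r_2,\infty)$, so Proposition~\ref{propouter} gives $r_2\ge cR$. As $\ell\asymp\ell_0$ on $[0,r_1]$, estimate \eqref{growth} extends to $[\ell_0,R]$.
\end{proof}

In case (b), we have $r/\ell(r)\to\infty$ whenever $r/\ell_0\to\infty$, and $\ell(r)\to0$ exactly when $r/R\to0$. All local limits at points with $r/\ell_0\to\infty$ therefore have nonnegative energy.

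\begin{proposition}[Mass law]\label{propmass}
In case \textup{(b)}, the number $k$ of nodes satisfies
\[
\frac kR\to\Theta_1:=\int_0^1\frac{\dd\rho}{T(\cE(\rho))}\in(0,\infty)\,.
\]
For integer $N$, one has $k^{-N}B(u,v)\to\mathfrak a\in(0,\infty)$, where
\begin{equation}\label{constant}
\mathfrak a=\frac{|\mathbb S^{N-1}|}{\Theta_1^N}\int_0^1\mathfrak b(\cE(\rho))\,\rho^{N-1}\dd\rho\,,\qquad\mathfrak b(e)=\frac1{T(e)}\int_0^{T(e)}\bar u_e\bar v_e\dd x\,.
\end{equation}
\end{proposition}

\begin{proof}
For $r/R$ in a compact subset of $(0,1)$, consecutive zeros of $u$ are at distance $T(\cE(r/R))+o(1)$, and the mean of $uv$ between them is $\mathfrak b(\cE(r/R))+o(1)$. It remains to control the two ends. By \eqref{growth} and \eqref{l3},
\[
\ell(r)\ge c\,(r/R)^{\tau+\varepsilon}\qquad\text{on }(0,R]\,.
\]

By Lemma~\ref{lemnodes}, an interval containing four zeros of $u$ contains a zero of each of $u,v,u',v'$. For $\ell_0\le r\le R$, this cannot happen on $[r,r+c\ell(r)]$, because the rescaled jet solves there a linear system with bounded coefficients. The number of zeros in $[0,\ell_0]$ is bounded, by the same argument and $U_*(0)\ne0$. By \eqref{tail} and Lemma~\ref{lemnodes}, $u$ has at most one zero beyond $R$. So $u$ has at most $C+Ct^{1-\tau-\varepsilon}R$ zeros outside $[tR,(1-t)R]$, which proves the first assertion.

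For the second, we have $|uv|\le\ell^{2-\kappa}$ and $(\kappa-2)(\tau+\varepsilon)<N-1$. Hence $(r/R)^{N-1}|uv|\le C$ on $(0,R]$. The region $r>R$ is negligible by \eqref{decay}.
\end{proof}

\section{Nondegeneracy of bound states with many nodes}\label{secnondeg}

\begin{proposition}\label{propnondeg}
For every compact family there exists $k_0$ such that all bound states with at least $k_0$ nodes are nondegenerate.
\end{proposition}

The proof occupies this section. Suppose that $U=U_n$ are bound states with $k\to\infty$, and that $\Phi=\Phi_n$ are nonzero radial decaying solutions of \eqref{lin}. By Lemma~\ref{lemnodes}, we are in case (b) of Proposition~\ref{propdichotomy}. Define
\[
\|(y,z)\|_r=\big|\big(\ell^{\alpha+1}y,\ell^{\beta+1}z,\ell^{\alpha+2}y',\ell^{\beta+2}z'\big)(r)\big|\,,\qquad\varpi(r)=\min\{1,|\jj U(r)|\}\,.
\]
There is $x_2\ge1$ such that, for large $n$,
\begin{equation}\label{speed}
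\|U'\|_r\asymp\varpi(r)\qquad\text{for }r\ge x_2\ell_0\,.
\end{equation}
The upper bound follows from \eqref{radial}. If the lower bound failed, we would have $\|U'\|_r=o(\varpi(r))$ at points with $r/\ell_0\to\infty$. When $\varpi(r)\to0$, this contradicts $U''=U+o(|\jj U|)$. Otherwise the local limit would be a nonzero equilibrium with nonnegative energy, which is impossible.

We normalise $\Phi$ by
\begin{equation}\label{normal}
\max_{0\le r\le R}\frac{\|\Phi\|_r}{\varpi(r)(\ell_0+r)^\theta}=1\,,
\end{equation}
and let $r_n$ be a maximum point. Applying \eqref{tail} to $U$ and $\Phi$, we also have
\begin{equation}\label{Phitail}
|\jj\Phi|\le CR^\theta|\jj U|\qquad\text{on }[R,\infty)\,.
\end{equation}

\subsection{The maximum is not in the core}\label{seccore}
Suppose that $r_n/\ell_0$ is bounded. Then $\ell_0^{1-\theta}\Phi^{\ell_0}$ converges to a nonzero regular solution $\Phi_*$ of the linearisation of \eqref{LE}, with
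\[
\|\Phi_*\|_x\le(1+x)^\theta\,.
\]
Here the norm is formed with $\ell_*$. Estimates \eqref{growth} and \eqref{speed}, and the energy bound of Lemma~\ref{lemhigh}, pass to $U_*$. By scale invariance, $Z=xU_*'+(\alpha u_*,\beta v_*)$ solves the same linear system, and $\|Z\|_x=x\|U_*'\|_x+O(\ell_*(x))\asymp x$ for large $x$.

As $Z(0)\ne0$, we can choose $t$ so that one component of $Y=\Phi_*-tZ$ vanishes at the origin. Up to a change of sign, $\jj Y$ then lies in $\cC_+$ for all $x\ge0$. Suppose that $Y\not\equiv0$. The function $x^{-2}\|Y\|_x$ is positive and tends to zero, so there are points $x^{(i)}\to\infty$ at which it attains its maximum over $[x^{(i)},\infty)$. Rescale at $x^{(i)}$ by $\ell_*(x^{(i)})$ and normalise $Y$ there. In the limit we obtain a nonzero solution of the linearisation of \eqref{auto} at a periodic orbit. It is bounded on $[0,\infty)$, and its jet lies in $\cC_+$. This contradicts Lemma~\ref{lemcone}.

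Thus $\Phi_*=tZ$. Since $\theta<1$, we get $t=0$, a contradiction. Hence $r_n/\ell_0\to\infty$.

\subsection{The flux and the slow variable}
The pair $U'$ solves \eqref{lin} with $-\Delta$ replaced by $-\Delta+(N-1)/r^2$. Therefore the flux $\omega=\langle U',\Phi'\rangle-\langle U'',\Phi\rangle$ satisfies
\begin{equation}\label{flux}
(r^{N-1}\omega)'=-(N-1)\,r^{N-3}\langle U',\Phi\rangle\,.
\end{equation}
Integrate from infinity and use \eqref{speed}--\eqref{Phitail}. For $x_2\ell_0\le r\le R$, this gives
\[
r^{N-1}|\omega(r)|\le C\int_r^Rs^{N-3+\theta}\ell(s)^{-\kappa}\varpi(s)^2\dd s+CR^{N-3+\theta}.
\]
For $r\le R/2$ we have $\varpi(r)\ge c$, and we apply \eqref{growth}, noting that
\[
N-2+\theta-\kappa(\tau-\varepsilon)=\theta-1-\tau+\kappa\varepsilon<0\,.
\]
For $r\ge R/2$ we apply \eqref{outer}. In both cases we obtain
\begin{equation}\label{fluxbound}
|\omega(r)|\le Cr^{\theta-1}\ell(r)^{-\kappa}\varpi(r)^2\,,\qquad\text{and also}\qquad|\omega(R)|\le CR^{\theta-2}.
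\end{equation}

There are two possibilities.
\begin{itemize}
\item \emph{Case I:} $r_n/R\to0$. Put $\bar r=r_n$, $\cI=(0,\infty)$ and $\mu=0$.
\item \emph{Case II:} $r_n/R\ge c$. Put $\bar r=R$, $\cI=(0,1]$ and $\mu=1$.
\end{itemize}
Let $h=\ell(\bar r)$ and $S=\bar r/h\to\infty$. From now on we replace $U$ by $U^h$ and $\Phi$ by $h\bar r^{-\theta}\Phi^h$, and we let $E$, $\omega$ and $r$ refer to these functions. In Case II, $h=1$ and $S=R$. For $\rho=r/S$ in a compact subset of $\cI$, the preceding estimates become
\begin{equation}\label{scaled}
|\jj U|\le C\,,\qquad|\jj U'|\asymp|\jj U|\,,\qquad|\jj\Phi|\le C|\jj U|\,,\qquad|\omega|\le CS^{-1}|\jj U|^2.
\end{equation}
In both cases $E(S\rho)$ converges locally uniformly to a function $\cE$, which is positive and solves \eqref{avenergy} in the interior of $\cI$. Here $T$ and $I$ refer to the relevant value of $\mu$. In Case I this follows from Lemma~\ref{lemhigh}, \eqref{growth} and the averaging principle.

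We decompose $\jj\Phi$ along $\jj U'$ by setting
\[
\xi=\frac{\jj\Phi\cdot\jj U'}{|\jj U'|^2}\,,\qquad d=\frac{|\jj\Phi-\xi\,\jj U'|}{|\jj U'|}\,.
\]
The two jets solve linear systems whose matrices are bounded and differ by $O(r^{-2})$. Differentiating the relation $(\jj\Phi-\xi\,\jj U')\cdot\jj U'=0$, we find
\begin{equation}\label{xiprime}
|\xi|+d\le C\,,\qquad|\xi'|\le C(d+S^{-2})\,.
\end{equation}
In Case II these bounds also hold for $r\ge S$, by \eqref{Phitail}. On that half-line we can apply Lemma~\ref{lemneck} to $\widehat\Phi-\xi(S)\widehat{U'}$, whose forcing term is $O(r^{-2}|\widehat{U'}|)$. With \eqref{tail}, this gives
\begin{equation}\label{dtail}
d\le C\big(d(S)+S^{-1}\big)\qquad\text{on }[S,\infty)\,.
\end{equation}

The next lemma is the central estimate. In Case II it holds up to the last layer, where the period becomes unbounded.

\begin{lemma}\label{lemslow}
One has $d(S\rho)\le C/S$ for $\rho$ in any compact subset of $\cI$.
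\end{lemma}

\begin{proof}
Fix $[\rho_1,\rho_2]\subset\cI$, with $\rho_1<\rho_2=1$ in Case II. On $[\rho_1S,\rho_2S]$, let $\chi$ be the distance to the endpoints in Case I, and the distance to the left endpoint in Case II. It suffices to bound $\chi d$. Suppose that its maximum tends to infinity, let $s_n$ be a maximum point, and put $D=d(s_n)$. Then
\[
\chi(s_n)\to\infty\,,\qquad DS\to\infty\,.
\]
By maximality, \eqref{dtail} and \eqref{xiprime}, we have $d+|\xi'|\le CD$ for $|r-s_n|\le\chi(s_n)/2$.

\emph{Step 1: points where the amplitude is not small.} We claim that
\begin{equation}\label{claim}
|t_n-s_n|\le\chi(s_n)/4\quad\text{and}\quad|\jj U(t_n)|\ge c\qquad\Longrightarrow\qquad d(t_n)=o(D)\,.
\end{equation}
The functions $U(t_n+\cdot)$ converge to a solution $\bU$ as in Lemma~\ref{lemorbits}. The functions
\[
\Psi_n=D^{-1}\big(\Phi-\xi(t_n)U'\big)(t_n+\cdot)
\]
satisfy $|\jj\Psi_n(x)|\le C(1+|x|)$ on intervals which exhaust $\R$. They solve the linearised system up to an error $O(D^{-1}S^{-2})$, and their flux is $\omega/D=O(D^{-1}S^{-1})$. By Lemma~\ref{lemrigid}, their limit is a multiple of $\bU'$. Since $\jj\Psi_n(0)$ is orthogonal to $\jj U'(t_n)$, the limit is zero. This proves \eqref{claim}.

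\emph{Step 2: reduction to the gap between two layers.} Taking $t_n=s_n$ in \eqref{claim} shows that $|\jj U(s_n)|\to0$. Hence we are in Case II and $s_n/S\to1$. Let $(r_-,r_+)$ be the component of $\{|\jj U|<\delta\}$ containing $s_n$. Its length is $O(\log S)$ by Proposition~\ref{propouter}, and $|s_n-r_\pm|\to\infty$ by Gronwall's inequality. The local limits at $r_\pm$ are nonzero and have zero energy.

By Lemma~\ref{lemorbits}(ii), \eqref{claim} and a diagonal argument, we can choose $L_n\to\infty$, with $L_n=o(|s_n-r_\pm|)$, so that the points $s_\pm=r_\pm\mp L_n$ satisfy
\[
d(s_\pm)=o(D)\,,\qquad\frac{\jj U'(s_\pm)}{|\jj U'(s_\pm)|}\to(A_\pm,\pm A_\pm)\,.
\]
Each of $A_\pm$ has two nonzero entries of equal sign, so
\begin{equation}\label{nonzero}
\langle A_-,A_+\rangle\ne0\,.
\end{equation}

\emph{Step 3: transmission across the gap.} On $[s_-,s_+]$, put
\begin{gather*}
V=\widehat{U'}\,,\qquad Y=\frac{\widehat\Phi-\xi(s_-)V}D\,,\qquad\zeta=\frac{\xi(s_+)-\xi(s_-)}D\,,\\
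w_\pm=|\jj V(s_\pm)|\,e^{-|r-s_\pm|},\qquad w=w_-+w_+\,.
\end{gather*}
By \eqref{decay}, the matrices $M$ in the equations for $V$ and $Y$ tend to zero in $L^1(s_-,s_+)$. Lemma~\ref{lemneck} gives
\[
\jj V=\jj(A_-w_-+A_+w_+)+o(w)\,,\qquad\text{so that}\qquad|\jj V|\asymp w\,.
\]
The forcing term $H$ in the equation for $Y$ satisfies $\|H/w\|_{L^1}\le C/(DS)\to0$. At the endpoints, $\jj Y(s_-)=o(w_-(s_-))$ and $\jj Y(s_+)=\zeta\,\jj V(s_+)+o(w_+(s_+))$. A second application of Lemma~\ref{lemneck} yields
\begin{equation}\label{Yexp}
\jj Y=\zeta\,\jj(A_+w_+)+o\big((1+|\zeta|)w\big)\,.
\end{equation}
Since $|\jj U(r_\pm)|=\delta$, we have $|\log(w_-(s_-)/w_+(s_+))|=O(L_n)=o(s_+-s_-)$. So $w_-=w_+$ at some point of $[s_-,s_+]$. At that point,
\[
r^{N-1}\frac\omega D=\langle V,Y'\rangle-\langle V',Y\rangle=\big(2\zeta\langle A_-,A_+\rangle+o(1+|\zeta|)\big)\,w_+^2\,.
\]
By \eqref{scaled}, the left-hand side is $O(w_+^2/(DS))=o(w_+^2)$. Hence $\zeta\to0$ by \eqref{nonzero}. Now \eqref{Yexp} gives $|\jj Y|=o(|\jj V|)$ on $[s_-,s_+]$. In particular $d(s_n)=o(D)$, a contradiction.
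\end{proof}

\subsection{The averaged system: Proof of Proposition~\ref{propnondeg}}
By Lemma~\ref{lemslow}, \eqref{xiprime}, \eqref{flux} and \eqref{scaled}, the functions $\xi(S\rho)$ and $S\rho^{N-1}\omega(S\rho)$ are bounded and equi-Lipschitz on compact subsets of $\cI$. Let $\bar\xi$ and $W$ be their limits. Since $d\to0$, relations \eqref{speed} and \eqref{normal} give
\begin{equation}\label{xibound}
\bar\xi\not\equiv0\,,\qquad|\bar\xi(\rho)|\le C\rho^\theta\quad\text{on all of }\cI\,.
\end{equation}
In Case II we also have $W(1)=0$, by the second bound in \eqref{fluxbound}.

Put $\cT=T\circ\cE$ in the interior of $\cI$. As $\langle U',\Phi\rangle=2\xi u'v'+O(1/S)$, averaging \eqref{flux} gives
\begin{equation}\label{av1}
W'=-(N-1)\,\rho^{N-3}\,I(\cE)\,\bar\xi/\cT\,.
\end{equation}
Next, let $t_n/S\to\rho$ in the interior of $\cI$, and put $e=\cE(\rho)$. Then $U(t_n+\cdot)$ converges to a translate of $\bU_e$. By Lemma~\ref{lemslow}, $S(\Phi-\xi(t_n)U')(t_n+\cdot)$ converges to a solution $\Psi$ of the linearised system, with at most linear growth and flux $\rho^{1-N}W(\rho)$. By \eqref{shear}, $\partial_e\bU_e$ grows at most linearly as well. Lemma~\ref{lemrigid} shows that, up to the same translation,
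\[
\Psi=\rho^{1-N}W(\rho)\,\partial_e\bU_e+\text{const}\cdot\bU_e'\,.
\]
The limit of $S(\xi(t_n+x)-\xi(t_n))$ is the coefficient of the orthogonal projection of $\jj\Psi$ on $\jj\bU_e'$. By \eqref{shear}, this coefficient changes by $-T'(e)\rho^{1-N}W(\rho)$ over an interval of length $T(e)$. The averaging principle yields
\begin{equation}\label{av2}
\bar\xi'=-T'(\cE)\,\rho^{1-N}W/\cT\,.
\end{equation}

We now integrate \eqref{av1}--\eqref{av2}. By \eqref{avenergy}, $K=(N-1)\rho^{N-1}I(\cE)$ is a positive constant, and $\cT'=-KT'(\cE)\rho^{-N}/\cT$. In terms of $Q=\rho W/K$, the two equations read
\[
\rho\,\cT Q'=\cT Q-\bar\xi\,,\qquad\bar\xi'=\cT'Q\,.
\]
Hence $(\cT Q-\bar\xi)'=\cT Q'=(\cT Q-\bar\xi)/\rho$. There are therefore constants $k_1,k_2$ such that
\begin{equation}\label{solution}
Q=k_1+k_2\Theta\,,\qquad\bar\xi=k_1\cT+k_2(\cT\Theta-\rho)\,,\qquad\Theta(\rho):=\int_0^\rho\frac{\dd s}{\cT(s)}\,.
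\end{equation}
The bounds on $\cT$ below show that this integral converges.

In Case I, Lemma~\ref{lemaction} shows that $\cT$ is a multiple of $\rho^\tau$, and so $\cT\Theta-\rho=\tau\rho/(1-\tau)$. Since $\tau<\theta<1$, the bound \eqref{xibound} on $(0,\infty)$ forces $k_1=k_2=0$.

In Case II, Lemmas~\ref{lemaction} and \ref{lemhigh} give $\cT(\rho)\asymp\cE(\rho)^{-1/\kappa}\asymp\limsup_n\ell(R\rho)$ on $(0,1/2]$. By \eqref{growth}, $\cT(\rho)/\cT(s)\le C(\rho/s)^{\tau+\varepsilon}$ for $s\le\rho\le1/2$. Thus $\cT\ge c\rho^{\tau+\varepsilon}$ and $\cT\Theta\le C\rho$ near zero. Since $\tau+\varepsilon<\theta<1$, the bound \eqref{xibound} forces $k_1=0$. Then $W(1)=0$ forces $k_2=0$.

In both cases $\bar\xi\equiv0$, contrary to \eqref{xibound}. This proves Proposition~\ref{propnondeg}.\qed

\section{Existence and uniqueness: Proofs of Theorems~\ref{thmexistence}--\ref{thmdiagonal}}\label{seccont}

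\subsection{The diagonal}
If $f=g$, then $u-v$ and $\phi-\psi$ solve equations of the form $-\Delta z+(1+c(r))z=0$ with $c\ge0$, and so vanish. Both uniqueness and nondegeneracy thus reduce to the scalar equation. We need scalar nondegeneracy for real $N$, and include a short proof. The auxiliary functions $P,D,M,Q$ below, whose names are local to the proof, also appear in \cite{Tang}.

\begin{lemma}\label{lemscalar}
Let $N\ge2$, $2<m\le4$ and $m<2^*$. Every bound state of \eqref{scalar} with $f(s)=|s|^{m-2}s$ is nondegenerate.
\end{lemma}

\begin{proof}
Put $\nu=m-2$, $c_1=\frac2\nu-\frac Nm$ and $c_0=\max\{\frac2\nu-\frac N2,0\}$, so that $0\le c_0<c_1$. We have
\begin{equation}\label{discriminant}
4c_0\le m(4-m)c_1\,.
\end{equation}
This is clear if $c_0=0$, and is equivalent to $N\ge2$ otherwise. The energy $E=u'^2-u^2+\frac2m|u|^m$ decreases to zero, so it is positive. The function $P=r^NE+(N-2)r^{N-1}uu'$ satisfies
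\[
P'=r^{N-1}u^2(\nu c_1|u|^\nu-2)\,.
\]
It is positive at each $r>0$ with $uu'\ge0$. On a maximal interval where $|u|$ decreases, $P'$ can only change sign from positive to negative, and $P\ge0$ at the ends. Hence $P>0$ and $D:=P+\frac\nu mr^N|u|^m>0$ on $(0,\infty)$.

Let $\phi$ be a decaying radial solution of the linearised equation with $u(0)\phi(0)>0$. Set
\[
M=r^{N-1}(u'\phi-u\phi')=\nu\int_0^r|u|^\nu u\phi\,t^{N-1}\dd t\,,\qquad\Sigma=2\int_0^ru\phi\,t^{N-1}\dd t\,.
\]
Then $Q:=r^{N-1}(ru'\phi'-(ru')'\phi)=\frac2\nu M-\Sigma$, and $D\phi=uQ+ru'M$. As long as $M>0$, define
\[
s=\Sigma/M\,,\qquad\bar s=(c_0P+r^Nu^2)/D\,,\qquad\Gamma=(s-\bar s)D\,.
\]
Direct differentiation gives
\begin{align}
\big(\log(M/D)\big)'&=r^{N-1}(2u^2-\nu s|u|^m)/D\,,\label{logM}\\
(sD-r^Nu^2)'&=r^{N-1}\big[(\tfrac4\nu-N-4s)u^2+\nu s^2|u|^m\big]\,.\notag
\end{align}
Hence $\Gamma'\le r^{N-1}\Lambda(s)$, where $\Lambda(s)=4(c_0-s)u^2+\nu(s^2-c_0c_1)|u|^m$ is convex in $s$. Where $u\ne0$, the number $\bar s$ lies between $c_0$ and $s_1=\frac m\nu|u|^{-\nu}$. Clearly $\Lambda(c_0)\le0$, and \eqref{discriminant} gives
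\[
\Lambda(s_1)=-\tfrac\nu m|u|^m\big[(4-m)s_1^2-4c_0s_1+mc_0c_1\big]\le0\,.
\]
So $\Lambda(\bar s)\le0$ everywhere, and $\Gamma'\le b(r)\Gamma$ with $b$ continuous. At the origin $s=\frac2\nu|u|^{-\nu}$, and
\[
\Lambda(s)=-\nu|u|^m\big[(s-c_0)^2+c_0(c_1-c_0)\big]<0\,.
\]
Thus $\Gamma<0$ near zero, and $s<\bar s$ as long as $M>0$. By \eqref{logM}, $M$ never vanishes for $r>0$.

By \eqref{tail}, $|u|$ and $|\phi|$ are comparable to $r^{(1-N)/2}e^{-r}$ at infinity. Hence $M,Q,\Sigma,P$ tend to zero. Integrating their derivatives from infinity gives $s\asymp|u|^{-\nu}$ and $P\asymp r^{N-1}u^2$. So $s$ grows exponentially while $\bar s=O(r)$, a contradiction.
\end{proof}

\subsection{Continuation}
Let $\cR_N$ be the inverse of $-\partial_r^2-\frac{N-1}r\partial_r+1$ on decaying functions which are regular at the origin. Comparison with $e^{-t\sqrt{1+r^2}}$ shows that $\cR_N$ preserves the decay rate $e^{-tr}$ for $0<t<1$. By the equation, so does $r^{-1}\partial_r\cR_N$. The identity $\cR_N-\cR_{N'}=(N-N')\cR_Nr^{-1}\partial_r\cR_{N'}$ then gives norm continuity in $N$. Bound states are the nonzero fixed points in $X$ of
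\[
\mathcal F(U)=\big(\cR_Ng(v),\cR_Nf(u)\big)\,.
\]
This map is $C^1$ in $U$, and both $\mathcal F$ and $\mathcal F'$ are jointly continuous in $U$ and the data. By (H1), it sends bounded sets to equi-Lipschitz sets which decay like $e^{-(1+\eta)r/4}$, so it is compact. At a nondegenerate bound state, $\mathrm{Id}-\mathcal F'(U)$ is therefore an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thmexistence}]
The nodal structure is Lemma~\ref{lemnodes}. Fix $k$ and a path to the cubic datum as in Section~\ref{secfamilies}. Consider the set of pairs formed by a point of the path and an element of the corresponding $\cS_k$. By Proposition~\ref{propmass}, case (b) of Proposition~\ref{propdichotomy} cannot occur with $k$ fixed. Together with Lemma~\ref{lemnodes}, this shows that the set is compact, and relatively open among all fixed points. The Leray--Schauder index of $\cS_k$ is therefore defined and constant along the path; see \cite{Mawhin}. At the cubic datum it equals $\pm1$, by (T) and Lemma~\ref{lemscalar}. Hence $\cS_k\ne\emptyset$.
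\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $k_0$ be given by Proposition~\ref{propnondeg} for the same path, and let $k\ge k_0$. All elements of $\cS_k$ are nondegenerate along the path. By compactness and the implicit function theorem, their number is finite and locally constant. It equals one at the cubic datum. The mass law \eqref{masslaw} follows from Proposition~\ref{propmass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmscalar}]
We repeat the proof of Theorem~\ref{thmmain} with $g=f$, using only pairs with equal components. The monotonicity of $f$ and (H3) entered at the following points only.
\begin{itemize}
\item Property \eqref{cone} now says that the jet of a nonzero solution of a linear equation never vanishes, which is automatic. Likewise, in Section~\ref{seccore} one has $Y(0)=0$, and so $Y\equiv0$.
\item Implication \eqref{negative}, with $s=t$, follows from \eqref{hscalar}.
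\item The limits $A^\pm$ in Lemma~\ref{lemorbits}(ii) are nonzero by Lemma~\ref{lemneck}, as in \eqref{tail}, and their two entries are equal.
\item The path starts with the linear interpolation between $f$ and the multiple of $|s|^{q-2}s$ which has the same $s_0$. This preserves \eqref{hscalar}. The path continues through multiples of pure powers.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiagonal}]
The set of parameters $(N,m)$ in Lemma~\ref{lemscalar} is path-connected and contains $(3,4)$. Continuation within it shows that, at $(p,q)=(m,m)$, each $\cS_k$ consists of one nondegenerate state. The powers with exponents in a small closed disc around $(m,m)$ form a compact family. By Proposition~\ref{propnondeg} and continuation, there is $k_1$ such that $\cS_k$ consists of one nondegenerate state for all $k\ge k_1$, throughout this disc. For each of the finitely many $k<k_1$, compactness and the implicit function theorem give the same conclusion on a smaller disc.
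\end{proof}

\section{Normalised solutions: Proofs of Corollary~\ref{cornormalised} and Theorem~\ref{thmnormalised}}\label{secnormalised}

Let $U$ be a bound state of the equations in \eqref{system}, with frequency $\lambda>0$, and put $h=\lambda^{-1/2}$. Then $U^h$ is a unit-frequency bound state for $(f_h,g_h)$, and
\begin{equation}\label{massscaling}
B(U)=\lambda^\gamma B(U^h)\,.
\end{equation}
Testing the equations shows that $\int uf(u)=\int vg(v)=:H>0$. Combining this with the Poho\v zaev identity, as in \cite[Section 2]{CR}, gives
\begin{equation}\label{pohozaev}
2\lambda B(U)=N\int\big(F(u)+G(v)\big)-(N-2)H\,.
\end{equation}
All integrals here are over $\R^N$, and exponential decay justifies the integrations by parts.

\begin{proof}[Proof of Corollary~\ref{cornormalised}]
For powers, the right-hand side of \eqref{pohozaev} is $(N\sigma-N+2)H>0$, so $a_k>0$. Since $(f_h,g_h)=(f,g)$, the other assertions follow from Theorem~\ref{thmmain} and \eqref{massscaling}.
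\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnormalised}]
The hypotheses imply (H3). They also give $p\ge p_-$ and $q\ge q_-$, so $\gamma<0$.

We first show that $B(U)\to\infty$ as $\lambda\to0$, uniformly over all bound states. Split $f(u)=f_-+f_+$, where $f_-$ and $f_+$ are supported in $\{|u|\le1\}$ and $\{|u|>1\}$. Then $|f_\pm|\le C|u|^{q_\pm-1}$, so $\int|f_\pm|^{q_\pm'}\le CH$, where $q_\pm'$ are the conjugate exponents. Split $g(v)$ in the same way. For $i,j\in\{+,-\}$, the numbers $\sigma_{ij}=1/p_i+1/q_j$ lie in $(\frac{N-2}N,\frac N{N+2})$. The kernel of $(-\Delta+\lambda)^{-1}$ has norm $C\lambda^{N(1-\sigma_{ij})/2-1}$ in $L^{1/\sigma_{ij}}$, and Young's inequality gives
\[
H=\int f(u)\,(-\Delta+\lambda)^{-1}g(v)\le C\sum_{i,j}\lambda^{N(1-\sigma_{ij})/2-1}H^{2-\sigma_{ij}}.
\]
Hence $H\ge c\min_{i,j}\lambda^{1+\gamma_{ij}}$, where $\gamma_{ij}<0$ is given by \eqref{gamma} with $\sigma=\sigma_{ij}$. By \eqref{pohozaev}, $2\lambda B(U)\ge(N\sigma_{++}-N+2)H$. Thus $B(U)\ge c\min_{i,j}\lambda^{\gamma_{ij}}$, which proves the claim.

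Given $a>0$, choose $h_0$ so large that every bound state of frequency $h_0^{-2}$ has mass greater than $a$. Consider the compact family $(f_h,g_h)$, $0\le h\le h_0$. By the proof of Theorem~\ref{thmexistence}, the sets $\cS_k$ form a compact isolated set of fixed points over this family, with index $\pm1$. The Leray--Schauder continuation theorem \cite{Mawhin} gives a connected set of pairs $(h,\widetilde U)$, with $\widetilde U\in\cS_k$, which meets both $h=0$ and $h=h_0$. The function $h^{-2\gamma}B(\widetilde U)$ is continuous on this set, vanishes at $h=0$, and exceeds $a$ at $h=h_0$. It therefore equals $a$ at some point with $h>0$. By \eqref{massscaling}, $\widetilde U^{1/h}$ solves \eqref{system} with $\lambda=h^{-2}$, and it has $k$ nodes.
\end{proof}

\end{document}
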